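\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=28mm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\conv}{\mathop{\mathrm{Conv}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the multidimensional arcsine law]
{A short proof of the multidimensional arcsine law for random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_1,\ldots,S_n$ be a random walk in $\R^d$ that is in general position and
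has symmetrically exchangeable increments. Kabluchko, Vysotsky and Zaporozhets
showed that
$$
\sum_{1\le i_1<\ldots<i_k\le n}\P[0\notin\conv(S_{i_1},\ldots,S_{i_k})]
=2\binom nk\frac{B(k,d-1)+B(k,d-3)+\ldots}{2^kk!},
$$
where $B(k,j)$ is the coefficient of $t^j$ in $(t+1)(t+3)\ldots(t+2k-1)$. We
prove this by a single induction on $n$. The idea is to replace the $j$-th
position of the walk by its $j$-th increment and to telescope over $j$. The only
geometric facts used are that a point outside a polytope can be separated from
it and that convex sets are connected. The versions for random bridges and for
Weyl chambers follow as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Take a random walk $S_1,\ldots,S_n$ on the real line whose increments are
i.i.d., symmetric and non-atomic, and let $N_n$ be the number of its positive
terms. By the \emph{discrete arcsine law} of Sparre Andersen~\cite{SA49}, the
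distribution of $N_n$ is the same for all such walks. It is determined by the
binomial moments
\begin{equation}\label{eq:arcsine}
\E\binom{N_n}{k}=\binom nk\frac1{2^{2k}}\binom{2k}{k},\qquad k=1,\ldots,n.
\end{equation}
Now, $k$ non-zero numbers have a common sign exactly when their convex hull
misses the origin. Starting from this observation, Kabluchko, Vysotsky and
Zaporozhets~\cite{KVZ19} extended~\eqref{eq:arcsine} to $\R^d$ by finding the
expected number of $k$-tuples of positions whose convex hull misses the origin.

Both proofs in~\cite{KVZ19} are reductions to the case $k=n$, that is, to the
formula for the \emph{non-absorption probability}
$\P[0\notin\conv(S_1,\ldots,S_n)]$, and this case carries most of the
difficulty. It was settled in~\cite{KVZ17} by counting the Weyl chambers met by
a generic subspace, using Whitney's formula and Zaslavsky's theorem. A proof by
generating functions and the conic Gauss--Bonnet formula is due to Petrov,
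Randon-Furling and Zaporozhets~\cite{PRZ23}. Two more proofs appeared in 2026.
Kabluchko and Tarasov~\cite{KT26} establish distribution-freeness by deforming
the increments along a generic path and analysing the wall crossings. They then
evaluate one special configuration by means of permutation records and Wendel's
theorem~\cite{Wendel}. Bolotin and Zaporozhets~\cite{BZ26} apply an averaging
identity for valuations on polytopes, see~\cite{BZ26mixed} and
\cite[Remark~2.3]{BZ26}, to pass from partial sums to sums over the cycles of a
random permutation. That step needs neither symmetry nor general position. The
formula then follows from Wendel's theorem, the law of the number of cycles, and
an identity relating two kinds of Stirling numbers.

This note gives a direct proof for all $k$ that relies on none of these results.
It uses no hyperplane arrangements, deformations, extension of valuations or
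permutation statistics, and it does not assume Wendel's theorem. Instead, we
look at the probabilities
\begin{equation}\label{eq:def_a}
a_j:=\P[0\notin\conv(S_1,\ldots,S_{j-1},\,\xi_j,\,S_{j+1},\ldots,S_n)],
\qquad j=1,\ldots,n,
\end{equation}
in which the position $S_j$ is replaced by the increment $\xi_j$ leading to it.
The first one, $a_1$, is the non-absorption probability. The last one, $a_n$, is
easy to handle because the sign of $\xi_n$ can be flipped without moving the
other points. Finally, $a_{j+1}-a_j$ is the difference between the
non-absorption probabilities of the walk with and without the point $S_j$.
Summing over $j$ expresses $a_1$ through walks of length $n-1$.

\subsection{Arcsine law for random walks in $\R^d$}
Let $n,d\ge1$, and let $S=(S_1,\ldots,S_n)$ be the sequence of partial sums
$S_i=\xi_1+\ldots+\xi_i$ of random vectors $\xi_1,\ldots,\xi_n$ in $\R^d$. We
call the walk $S$ \emph{admissible} if it has the following two properties.
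\begin{itemize}
\item[$(\pm\text{Ex})$] \emph{Symmetric exchangeability:} The law of
$(\eps_1\xi_{\sigma(1)},\ldots,\eps_n\xi_{\sigma(n)})$ is the same for all
permutations $\sigma$ and all signs $\eps_1,\ldots,\eps_n\in\{-1,+1\}$.
\item[$(\text{GP})$] \emph{General position:} Any $d$ or fewer of the vectors
$S_1,\ldots,S_n$ are linearly independent a.s.
\end{itemize}
For $n\ge d+1$ these are the assumptions of~\cite{KVZ19}; allowing smaller $n$
is convenient for the induction. Put
$$
Z_k(S):=\sum_{1\le i_1<\ldots<i_k\le n}
\ind_{\{0\notin\conv(S_{i_1},\ldots,S_{i_k})\}},
$$
which is $2M_{n,k}^{(d)}$ in the notation of~\cite{KVZ19}.

\begin{theorem}[{\cite[Theorem~1.2]{KVZ19}}]\label{theo:walk}
For every admissible walk $S$ of length $n$ in $\R^d$ and every $1\le k\le n$,
$$
\E Z_k(S)=\binom nk q(k,d),\qquad
q(k,d):=\frac{2(B(k,d-1)+B(k,d-3)+\ldots)}{2^kk!}.
$$
Here $B(k,j)$, $j\in\mathbb Z$, is the coefficient of $t^j$ in
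$(t+1)(t+3)\ldots(t+2k-1)$.
\end{theorem}

\begin{example}
Taking $k=n$ identifies $q(n,d)$ as the non-absorption probability. For $d=1$ we
have $Z_k(S)=\binom{N_n}k+\binom{n-N_n}k$ a.s.\ and $B(k,0)=(2k-1)!!$, so that
we recover~\eqref{eq:arcsine}.
\end{example}

\begin{remark}
Symmetric i.i.d.\ increments that put no mass on affine hyperplanes give an
admissible walk. Indeed, conditioning on $\xi_1,\ldots,\xi_{i-1}$ shows that
$S_i$ a.s.\ avoids the span of any $d-1$ or fewer earlier positions.
\end{remark}

\subsection{Uniform law for random bridges in $\R^d$}
For bridges we take $n+1$ increments, so that there are again $n$ non-trivial
positions. We call $S=(S_1,\ldots,S_n)$ an \emph{admissible bridge} if
$\xi_1,\ldots,\xi_{n+1}$ are exchangeable, their sum is $0$ a.s., and
$(\text{GP})$ holds. Invariance under sign changes is not assumed.

\begin{theorem}[{\cite[Theorem~1.8]{KVZ19}}]\label{theo:bridge}
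For every admissible bridge $S=(S_1,\ldots,S_n)$ in $\R^d$ and every
$1\le k\le n$,
$$
\E Z_k(S)=\binom nk \tilde q(k,d),\qquad
\tilde q(k,d):=\frac2{(k+1)!}
\left(\stirling{k+1}{d}+\stirling{k+1}{d-2}+\ldots\right).
$$
Here $\stirling{k+1}{j}$, $j\in\mathbb Z$, is the coefficient of $t^j$ in
$t(t+1)\ldots(t+k)$.
\end{theorem}

The whole proof of Theorem~\ref{theo:walk} is in Sections~\ref{sec:lemmas}
and~\ref{sec:proof_walk}. Section~\ref{sec:proof_bridge} adapts it to bridges,
and Section~\ref{sec:weyl} deduces the geometric form of the theorem.

\section{Proofs by induction on the number of steps}

\subsection{Two lemmas}\label{sec:lemmas}
For a finite list $R$ of vectors in $\R^d$, let $\nu(R):=\ind_{\{0\notin\conv
R\}}$. We write $\nu(R,a)$ and $\nu(R,a,b)$ when further vectors are appended to
the list.

\begin{lemma}\label{lem:identities}
For every $R$ and all $a,b\in\R^d$,
\begin{equation}\label{eq:split}
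\nu(R,a,a+b)+\nu(R,b,a+b)=\nu(R,a,b)+\nu(R,a+b).
\end{equation}
If $R$ is non-empty, $x\ne0$, and $\pi$ is the orthogonal projection onto
$x^\perp$, then
\begin{equation}\label{eq:flip}
\nu(R,x)+\nu(R,-x)=\nu(R)+\nu(\pi R).
\end{equation}
\end{lemma}

\begin{proof}
By separation, $\nu(R)=1$ if and only if the open convex set
$$
U(R):=\{u\in\R^d\colon\langle u,y\rangle>0\text{ for all }y\in R\}
$$
is non-empty. The open sets $U(R,a,a+b)$ and $U(R,b,a+b)$ have intersection
$U(R,a,b)$ and union $U(R,a+b)$. If both are non-empty, they intersect because
the union is connected, and~\eqref{eq:split} reads $2=2$. Otherwise it reads
$1=1$ or $0=0$.

Since $\langle u,y\rangle=\langle u,\pi y\rangle$ for $u\in x^\perp$, we have
$\nu(\pi R)=1$ if and only if $U(R)$ meets $x^\perp$. The left-hand side
of~\eqref{eq:flip} counts the open sides of $x^\perp$ met by $U(R)$. This count
is $0$ if $U(R)$ is empty, $2$ if $U(R)$ meets $x^\perp$, and $1$ otherwise,
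which proves~\eqref{eq:flip}.
\end{proof}

Denote by $S^{(j)}$ the sequence $S$ with the term $S_j$ deleted. From now on,
$\pi$ is the orthogonal projection onto $\xi_n^\perp$. Note that $\xi_n\ne0$
a.s., since $\xi_n$ has the law of $S_1$. We identify $\xi_n^\perp$ with
$\R^{d-1}$ by an orthonormal basis that is a measurable function of $\xi_n$
alone.

\begin{lemma}\label{lem:shorter}
Let $S$ be an admissible walk of length $n\ge2$ in $\R^d$, and let $J$ be
uniform on $\{1,\ldots,n-1\}$ and independent of $S$. Then $S^{(n)}$ and
$S^{(J)}$ are admissible walks in $\R^d$, and $\pi S^{(n)}$ is an admissible
walk in $\R^{d-1}$.
\end{lemma}

\begin{proof}
Signed permutations of $\xi_1,\ldots,\xi_{n-1}$ leave $\xi_n$, and hence $\pi$,
unchanged. This gives $(\pm\text{Ex})$ for $S^{(n)}$ and $\pi S^{(n)}$. For
$j<n$, let $\mu_j$ be the joint law of the increments of $S^{(j)}$, which are
$$
(\xi_1,\ldots,\xi_{j-1},\ \xi_j+\xi_{j+1},\ \xi_{j+2},\ldots,\xi_n).
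$$
By $(\pm\text{Ex})$ for $S$, a signed permutation of these $n-1$ entries that
moves place $j$ to place $j'$ maps $\mu_j$ to $\mu_{j'}$. So it preserves the
average of the $\mu_j$'s, which is $(\pm\text{Ex})$ for $S^{(J)}$.

The subsequences $S^{(n)}$ and $S^{(J)}$ inherit $(\text{GP})$. Finally, let
$I\subset\{1,\ldots,n-1\}$ have at most $d-1$ elements. The vectors $\xi_n$ and
$\xi_n+S_i$, $i\in I$, are at most $d$ partial sums of
$(\xi_n,\xi_1,\ldots,\xi_{n-1})$, so they are linearly independent a.s. Hence so
are $\pi S_i$, $i\in I$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:walk}}\label{sec:proof_walk}
We use induction on $n$, for all $d\ge0$ at once. If $d=0$, both sides of the
formula vanish. If $n=1$ and $d\ge1$, both sides equal $1$, because $S_1\neq0$
a.s.\ and $B(1,0)=B(1,1)=1$. Let $n\ge2$ and $d\ge1$. By
Lemma~\ref{lem:shorter} and the induction hypothesis,
\begin{equation}\label{eq:hypothesis}
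\E Z_k(S^{(n)})=\frac1{n-1}\sum_{j=1}^{n-1}\E Z_k(S^{(j)})
=\binom{n-1}kq(k,d),\qquad 1\le k<n.
\end{equation}

\smallskip\noindent\textbf{The case $k<n$.}
Each $k$-tuple of indices survives exactly $n-k$ of the $n$ deletions. Therefore
\begin{equation}\label{eq:count}
\E Z_k(S)=\frac1{n-k}\sum_{j=1}^n\E Z_k(S^{(j)})
=\frac n{n-k}\binom{n-1}kq(k,d)=\binom nkq(k,d).
\end{equation}

\smallskip\noindent\textbf{The case $k=n$.}
Recall the $a_j$'s from~\eqref{eq:def_a} and put
$$
p:=\E\nu(S),\qquad p_j:=\E\nu(S^{(j)}),\qquad r:=\E\nu(\pi S^{(n)}).
$$
For $j<n$, apply~\eqref{eq:split} with $a=S_j$, $b=\xi_{j+1}$ and
$R=(S_i)_{i\ne j,j+1}$:
$$
\nu(S)+\nu(S^{(j)},\xi_{j+1})=\nu(S^{(j+1)},\xi_{j+1})+\nu(S^{(j)}).
$$
Interchanging $\xi_j$ and $\xi_{j+1}$ does not change $S^{(j)}$, so the second
term has expectation $\E\nu(S^{(j)},\xi_j)=a_j$. Thus $p+a_j=a_{j+1}+p_j$.
Summing over $j<n$ and using $a_1=p$, we get
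\begin{equation}\label{eq:telescope}
np=a_n+p_1+\ldots+p_{n-1}.
\end{equation}
Next, apply~\eqref{eq:flip} with $R=S^{(n)}$ and $x=\xi_n$. Flipping the sign of
$\xi_n$ does not change $S^{(n)}$, so taking expectations gives $2a_n=p_n+r$.
Hence
\begin{equation}\label{eq:recurrence}
2np=2(p_1+\ldots+p_{n-1})+p_n+r=(2n-1)\,q(n-1,d)+q(n-1,d-1),
\end{equation}
by~\eqref{eq:hypothesis} with $k=n-1$ and the induction hypothesis for
$\pi S^{(n)}$. The right-hand side equals $2n\,q(n,d)$, because
$B(n,j)=(2n-1)B(n-1,j)+B(n-1,j-1)$ for all $j\in\mathbb Z$. So
$\E Z_n(S)=p=q(n,d)$. \qed

\begin{remark}
Several ingredients have known sources. Identity~\eqref{eq:flip} is the
inductive step in Schl\"afli's count of the regions cut out by hyperplanes, as
used by Wendel~\cite{Wendel} and Cover~\cite{Cover65}. Cover~\cite{Cover67} also
found a recurrence of Stirling type for the number of linearly inducible
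orderings. Identity~\eqref{eq:split} is the simplest instance of the additivity
of the Euler characteristic, and the same connectedness argument verifies the
valuation property in~\cite{BZ26}. Deleting a random position is a one-step form
of the reshuffling in~\cite[Section~3]{KVZ19}. The recurrence~\eqref{eq:recurrence}
appears in~\cite{KT26}, together with an insertion argument for it, but
distribution-freeness is proved there by wall-crossing. What is new here, to our
knowledge, is the telescoping~\eqref{eq:telescope}. It holds for every
exchangeable law, so distribution-freeness comes out of the induction and needs
no separate proof.
\end{remark}

\subsection{Proof of Theorem~\ref{theo:bridge}}\label{sec:proof_bridge}
We keep the notation and run the same induction. Both sides vanish for $d=0$,
and both equal $1$ for $n=1$, $d\ge1$, since $\stirling21=\stirling22=1$. Let
$n\ge2$ and $d\ge1$.

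Deleting $S_j$ now merges $\xi_j$ with $\xi_{j+1}$ for every $j\le n$, so we
take $J$ uniform on $\{1,\ldots,n\}$. The proof of Lemma~\ref{lem:shorter}, with
the signs omitted, shows that $S^{(J)}$ and $\pi S^{(n)}$ are admissible
bridges. The increments of the latter are
$\pi\xi_1,\ldots,\pi\xi_{n-1},\pi\xi_{n+1}$. The case $k<n$ follows
by~\eqref{eq:count} with $\tilde q$ in place of $q$.

For $k=n$, equation~\eqref{eq:telescope} remains valid, as it used only
exchangeability. Since $S_n=-\xi_{n+1}$, interchanging $\xi_n$ and $\xi_{n+1}$
shows that $p=\E\nu(S^{(n)},-\xi_n)$. So~\eqref{eq:flip} gives $a_n+p=p_n+r$.
Adding this to~\eqref{eq:telescope} and using the induction hypothesis, we
obtain
$$
(n+1)p=p_1+\ldots+p_n+r=n\,\tilde q(n-1,d)+\tilde q(n-1,d-1).
$$
The right-hand side equals $(n+1)\tilde q(n,d)$, because
$\stirling{n+1}j=n\stirling nj+\stirling n{j-1}$. \qed

\section{Relation to subspaces meeting faces of Weyl chambers}\label{sec:weyl}
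In~\cite{KVZ19}, Theorem~\ref{theo:walk} is also given a geometric form, which
we now deduce. The \emph{Weyl chambers of type $B_n$} are the cones $gC$, where
$g$ runs through the $2^nn!$ signed permutation matrices and
$$
C:=\{\beta\in\R^n\colon\beta_1\ge\ldots\ge\beta_n\ge0\}.
$$
A \emph{flat} is an intersection of hyperplanes of the form
$\{\beta_i=\pm\beta_j\}$, $i\ne j$, or $\{\beta_i=0\}$. A linear subspace $L$ of
codimension $d$ is \emph{in general position} if
$\dim(L\cap K)=\max(\dim K-d,0)$ for every flat $K$.

\begin{corollary}[{\cite[Theorem~2.1]{KVZ19}}]
Let $L\subset\R^n$ be a linear subspace of codimension $d\ge1$ in general
position, and let $1\le k\le n$. A uniformly chosen Weyl chamber of type $B_n$
has on average $\binom nkq(k,d)$ faces of dimension $k$ that meet $L$ only at
the origin.
\end{corollary}

\begin{proof}
Choose a linear map $A\colon\R^n\to\R^d$ with kernel $L$ and a uniformly
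distributed signed permutation matrix $g$. With $e_1,\ldots,e_n$ the standard
basis, the vectors $\xi_i:=Age_i$ satisfy $(\pm\text{Ex})$. Their partial sums
are $S_i=Agf_i$, where $f_i:=e_1+\ldots+e_i$.

The cone $gC$ is generated by the basis $gf_1,\ldots,gf_n$. So its faces are the
cones $F_I$ generated by $gf_i$, $i\in I$, for $I\subset\{1,\ldots,n\}$. The
span of $F_I$ is the flat
$g\{\beta\colon\beta_i=\beta_{i+1}\text{ for all }i\notin I\}$ of dimension
$\#I$, where $\beta_{n+1}:=0$. If $\#I\le d$, this flat meets $L$ only at $0$,
so the vectors $S_i$, $i\in I$, are linearly independent. Thus $S$ is
admissible. Finally, $F_I\cap L=\{0\}$ if and only if
$0\notin\conv(S_i\colon i\in I)$. The number of faces in question is therefore
$Z_k(S)$, and Theorem~\ref{theo:walk} applies.
\end{proof}

\end{document}
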